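# Optimal non-market allocation mechanisms with private gaming ability

Claude

*Autonomous unpublished manuscript*

**Abstract.** A falsifiable score confounds two things that agents know privately: their natural score and their ability to game it. We solve the resulting two-dimensional allocation problem over all mechanisms, including those that use communication and random recommendations. Suppose the density of gaming ability is nonincreasing. For a class of costs that includes linear and quadratic ones, it is then optimal to reject all scores below the eligibility threshold and to run a concave lottery above it. For linear costs and regular densities, a matching equation characterizes the optimal rule at every weight on agents' welfare. If ability is uniform and costs satisfy the triangle inequality, falsification-proof rules are optimal among all mechanisms, in any dimension and at every welfare weight.

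## 1 Introduction

School seats, grants and permits are awarded on the basis of scores that applicants can inflate at a cost. Applicants are not equally good at this. Some can hire consultants or borrow an address, others cannot, and the designer does not know who is who. A high score may therefore reflect either merit or gaming ability, a situation that Frankel and Kartik (2019) call *muddled information*. How should a designer allocate on such a score?

Existing answers remove part of the difficulty. Perez-Richet and Skreta (2022) find the optimal rule when gaming ability is known. Perez-Richet and Skreta (2026) admit private differences in costs, but then require that nobody falsify, so only the cheapest falsifier matters. Frankel and Kartik (2022) and Ball (2025) keep ability private and optimize over linear rules. Qian and Yu (2026) allow nonlinear rules and obtain asymptotic results as ability becomes very dispersed. The obstacle to an exact solution is that the problem is one of two-dimensional screening, in which the binding incentive constraints are not known in advance.

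This paper gives what is, to our knowledge, the first exact solution with no restriction on the mechanism. There are three results.

First, we identify the form of optimal mechanisms (Theorem 1). We assume that the density of ability is nonincreasing at each natural score, and allow any correlation consistent with this. Costs can be convex or concave, subject to a condition on marginal cost ratios. Then every mechanism is dominated, score by score, by a published rule of the following kind. Scores below the eligibility threshold are rejected. Above it, the winning probability is a concave function of what the score would cost an agent at the threshold. The design problem thus reduces to a concave program in one function of one variable.

Second, for linear costs, we solve the problem of a planner who weighs allocative surplus against agents' welfare (Theorem 2). The optimal rule assigns a target score to each ability level, and a matching equation determines the targets. The solution covers exponential, half-normal and triangular densities at every welfare weight, and some hump-shaped densities when the weight is high enough.

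Third, we determine what private ability implies for falsification-proofness. If ability is uniform between zero and an upper bound, and costs satisfy the triangle inequality, honesty has no price (Theorem 3). The rules that Perez-Richet and Skreta (2026) derive under increasing differences are then optimal without the honesty constraint, even for a designer who ignores agents' welfare. They are also maxmin optimal when only the upper bound is known. For the smooth densities of Theorem 2, by contrast, honesty is optimal only if the planner wants to reward everyone (Corollary 1).

All three results start from one observation. The average winning probability of a natural score equals a weighted average of the *payoffs* of agents with that score, and the weights are positive when the density declines. The designer then wants to raise the payoffs of eligible agents and lower those of ineligible agents, and it turns out that one rule can do both. We do not solve the problem for hump-shaped densities at low welfare weights.

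## 2 The allocation problem

**Framework.** We use the model of Perez-Richet and Skreta (2026), with private gaming ability and free downward falsification. A designer allocates identical prizes to a unit mass of agents without transfers. An agent privately knows her *natural score* $s\in S=[\underline s,\overline s]$ and her *gaming ability* $\gamma>0$. If she produces score $t\in S$ and wins with probability $q$, her payoff is
$$q-c(t|s)/\gamma .$$
The designer's gain from giving her a prize is her *worth* $w(s)$. The function $w$ is continuous and strictly increasing, and it vanishes at an interior *eligibility threshold* $\hat s$. Scores $s\ge\hat s$ are *eligible*.

**Distributional assumptions.** The natural score has an atomless distribution $F$ with full support on $S$. Given $s$, ability has distribution $G(\cdot|s)$ and density $g(\cdot|s)$.

**Falsification cost.** The function $c$ is continuous, and $c(t|s)=0$ for $t\le s$. On $(s,\overline s]$ it is continuously differentiable in $t$, with derivative $c_t>0$.

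**Mechanisms.** A *contract* is a probability distribution $\rho$ over pairs $(q,t)\in[0,1]\times S$. After a pair is drawn, the agent produces $t$ and wins with probability $q$. A *mechanism* is a nonempty, weakly closed menu $\mathcal M$ of contracts. Each agent picks a contract or stays out, which gives her the payoff
$$u(s,\gamma)=\max\Big\{0,\ \max_{\rho\in\mathcal M}\mathbb E_\rho\big[q-c(t|s)/\gamma\big]\Big\}.$$
Let $x(s,\gamma)$ be her resulting probability of winning.

This definition covers every equilibrium of every procedure with voluntary participation, including those with messages and random recommendations. Indeed, any type can copy the strategy of any other, so it suffices to offer the closure of the set of contracts that the equilibrium strategies generate.

A *score-based rule* is an upper semicontinuous function $\alpha:S\to[0,1]$. It corresponds to the menu of deterministic contracts $(q,t)$ with $q\le\alpha(t)$. A mechanism is *honest* if almost every participant produces her natural score.

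**The design problem.** The designer maximizes
$$\Omega=\mathbb E\big[w(s)\,x(s,\gamma)\big]+\zeta\,\mathbb E\big[u(s,\gamma)\big]$$
over all mechanisms. The first term is *allocative surplus*, and $\zeta\ge0$ is the weight on agents' welfare.

## 3 Allocatively optimal mechanisms

In this section $\zeta=0$.

### 3.1 From allocations to payoffs

**Assumption 1 (Declining density).** For each $s$, the density $g(\cdot|s)$ is nonincreasing on $(0,\infty)$.

In words, skilled falsifiers are rarer than unskilled ones. We take $g(\cdot|s)$ right-continuous and define
$$H(\gamma|s)=G(\gamma|s)-\gamma g(\gamma|s).$$

**Lemma 1 (Averaging).** *In any mechanism, $\gamma u(s,\gamma)=\int_0^\gamma x(s,z)\,dz$. Under Assumption 1, $H(\cdot|s)$ is a distribution function and*
$$\int x(s,\gamma)\,dG(\gamma|s)=\int u(s,\gamma)\,dH(\gamma|s).\tag{Avg}$$

The first identity is the envelope formula, and it shows that tie-breaking is irrelevant. The second uses Khintchine's (1938) representation of a declining density as a mixture of uniform densities, in which $H$ is the mixing distribution.

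### 3.2 Optimal rules: characterization

**Assumption 2 (Marginal cost ratios).** On $(\max\{s,\hat s\},\overline s]$, the ratio $c_t(t|s)/c_t(t|\hat s)$ is nondecreasing in $t$ if $s>\hat s$, and nonincreasing in $t$ if $s<\hat s$.

This holds whenever $c(t|s)=\kappa(s)\,\mathcal C((t-s)^+)$ with $\mathcal C'$ log-concave. Examples are $\mathcal C(d)=d^p$ for $p\ge1$, and the concave cost $\mathcal C(d)=1-e^{-d}$.

Let $\bar k=c(\overline s|\hat s)$. A score-based rule is *threshold-concave* if
$$\alpha(t)=\begin{cases}0&\text{if }t<\hat s,\\ A\big(c(t|\hat s)\big)&\text{if }t\ge\hat s,\end{cases}$$
where $A:[0,\bar k]\to[0,1]$ is continuous, nondecreasing and concave.

**Theorem 1 (Optimality of threshold-concave rules).** *Suppose Assumption 2 holds.*

*(i) For every mechanism, there is a threshold-concave rule that gives a weakly higher payoff to every type with $s\ge\hat s$, and a weakly lower payoff to every type with $s\le\hat s$.*

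*(ii) For every distribution that satisfies Assumption 1, this rule weakly raises the average winning probability of each eligible score and weakly lowers that of each ineligible score.*

*(iii) Under Assumption 1, some threshold-concave rule maximizes allocative surplus among all mechanisms.*

The rule in (i) does not depend on the distribution of types. By (i) and (ii), threshold-concave rules also suffice if the designer adds nonnegative weights on the payoffs of eligible agents.

### 3.3 Proof of Theorem 1: the threshold score as a yardstick

We measure every score by what it costs an agent at $\hat s$. Let $T:[0,\bar k]\to[\hat s,\overline s]$ be the inverse of $c(\cdot|\hat s)$, and let
$$h_s(k)=c\big(T(k)\,|\,s\big).$$
This function is continuous and nondecreasing. It is zero while $T(k)\le s$, and afterwards its derivative is the ratio in Assumption 2. Scores below $\hat s$ are free for eligible agents, and cost ineligible agents at most $h_s(0)$. Hence, for all $t\in S$:

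- if $s\ge\hat s$, then $h_s$ is convex and $c(t|s)=h_s(c(t|\hat s))$;
- if $s\le\hat s$, then $h_s$ is concave and $c(t|s)\le h_s(c(t|\hat s))$.

Fix a mechanism $\mathcal M$. Adding the null contract $(0,\underline s)$ and taking the closed convex hull does not change $u$, so assume this has been done. Define
$$A(k)=\max\big\{\mathbb E_\rho\, q:\ \rho\in\mathcal M,\ \mathbb E_\rho\, c(t|\hat s)\le k\big\}.$$
The function $A$ is nondecreasing. It is concave because $\mathcal M$ is convex, and upper semicontinuous because $\mathcal M$ is compact. It is therefore continuous. The threshold-concave rule defined by $A$ gives the payoff
$$u^A(s,\gamma)=\max\Big\{0,\ \max_k\big[A(k)-h_s(k)/\gamma\big]\Big\}.$$

Let $s\ge\hat s$. Take any $\rho\in\mathcal M$ and set $k=\mathbb E_\rho\,c(t|\hat s)$. Then $\mathbb E_\rho\, q\le A(k)$, and Jensen's inequality gives $\mathbb E_\rho\,c(t|s)\ge h_s(k)$. So $\rho$ is worth at most $A(k)-h_s(k)/\gamma$, and $u\le u^A$.

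Let $s\le\hat s$. Take any $k$ and a contract $\rho$ that attains $A(k)$. Jensen's inequality now gives
$$\mathbb E_\rho\,c(t|s)\le h_s\big(\mathbb E_\rho\,c(t|\hat s)\big)\le h_s(k).$$
So $\rho$ is worth at least $A(k)-h_s(k)/\gamma$, and $u\ge u^A$. This proves (i), and (ii) follows from (Avg).

For (iii), contracts form a compact metrizable space, so menus form a compact space in the Hausdorff metric. Each $u(s,\gamma)\in[0,1]$ is continuous in the menu. By (Avg), allocative surplus equals $\iint w(s)u(s,\gamma)\,dH(\gamma|s)\,dF(s)$, which is continuous in the menu by dominated convergence. An optimal mechanism therefore exists, and (ii) applies to it. ∎

### 3.4 Optimal rules: properties

**A concave program.** Optimizing over score-based rules is in general a nonconvex problem, because best responses jump. The right variable is the payoff at the threshold,
$$v(\gamma)=u^A(\hat s,\gamma)=\max_k\big[A(k)-k/\gamma\big].$$

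**Proposition 1 (Concavity).** *Suppose Assumptions 1 and 2 hold. The functions $v$ generated by threshold-concave rules form a convex set. Each determines its rule through $A(k)=\inf_{\gamma>0}[v(\gamma)+k/\gamma]$, and allocative surplus is a concave function of $v$.*

In particular, every local optimum in $v$ is optimal among all mechanisms.

**Pass-fail tests.** Consider the rule that rewards exactly the scores $t\ge t^*$, where $t^*>\hat s$. The construction above replaces it by
$$\alpha(t)=\min\big\{1,\ c(t|\hat s)/c(t^*|\hat s)\big\}.$$
This partial credit raises the payoff of no ineligible agent, and it strictly helps low-ability agents with scores in $(\hat s,t^*)$. If every $g(\cdot|s)$ is strictly decreasing near zero, $H$ puts weight on these agents. The test is then strictly suboptimal, whatever the level $t^*$.

## 4 Allocative surplus and welfare under linear costs

In this section $c(t|s)=(t-s)^+$, ability is independent of the natural score, and $\zeta\ge0$. The density $g$ is continuous on $(0,\infty)$. For some $\bar\gamma\le\infty$, it is positive and continuously differentiable on $(0,\bar\gamma)$, and zero afterwards.

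**Virtual worth.** For $\gamma<\bar\gamma$, define the elasticity of the density and the *virtual worth* by
$$e(\gamma)=-\frac{\gamma g'(\gamma)}{g(\gamma)},\qquad \phi(s,\gamma)=e(\gamma)w(s)+\zeta .$$
The next assumption replaces Assumption 1.

**Assumption 3 (Regularity).** (a) $\phi(\overline s,\gamma)>0$ for all $\gamma\in(0,\bar\gamma)$. (b) If $\zeta>0$, then $e$ is nondecreasing.

For $\zeta=0$ this says only that $g'<0$. It holds for every $\zeta$ if $g$ is exponential, half-normal, Lomax or linearly decreasing. It holds for a gamma density with shape $n>1$ if $\zeta\ge(n-1)w(\overline s)$.

We show in the appendix that, in every mechanism,
$$\Omega=\iint u(s,\gamma)\,\phi(s,\gamma)\,dF(s)\,dG(\gamma).\tag{1}$$
We also use the *cumulative virtual worth*
$$K(s,\gamma)=\int_0^\gamma\phi(s,z)\,dG(z)=w(s)H(\gamma)+\zeta G(\gamma).$$
When $\zeta>0$, the sign of $\phi$ depends on ability as well as on the score, so Theorem 1 no longer applies.

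**Target rules.** A *pair* $(\bar\alpha,\tau)$ consists of a top probability $\bar\alpha\in[0,1]$ and a nondecreasing *target function* $\tau:(0,\infty)\to S$. For $\gamma\ge0$, let
$$y(s,\gamma)=\bar\alpha-\int_\gamma^\infty\frac{(\tau(z)-s)^+}{z^2}\,dz .$$
The pair defines the score-based rule $\alpha(s)=y(s,0)^+$. Write $s_0=\tau(0+)$. The pair is *admissible* if $\bar\alpha>0$, $\tau$ is right-continuous, and $y(s_0,0)\ge0$.

An admissible rule is zero below $s_0$ and concave on $[s_0,\overline s]$. It has supergradient $1/\gamma$ at $\tau(\gamma)$, and it equals $\bar\alpha$ above $\tau(\infty)$. Define the *entry score*
$$a(\gamma)=\max\big\{\underline s,\ \tau(\gamma)-\gamma\,\alpha(\tau(\gamma))\big\}.$$
An agent of ability $\gamma$ stays out if $s<a(\gamma)$, falsifies to $\tau(\gamma)$ if $a(\gamma)<s<\tau(\gamma)$, and is honest if $s>\tau(\gamma)$.

For $\sigma\ge s_0$, the total virtual worth of participants with ability below $\gamma$ and natural score below $\sigma$ is
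$$B(\gamma,\sigma)=\int_0^\gamma\!\!\int_{a(z)}^{\sigma}\phi(s,z)\,dF(s)\,dG(z).$$

**Theorem 2 (Optimal rule under linear costs).** *Under Assumption 3, some admissible pair maximizes $\Omega$ among all mechanisms. An admissible pair does so if and only if, for all $\gamma>0$,*
$$B\big(\gamma,\tau(\gamma)\big)=0,\tag{Match}$$
$$K\big(\tau(\gamma),\gamma\big)\ge0,\quad\text{and}\quad K\big(a(\gamma),\gamma\big)\le0\ \text{ if }\ \underline s<a(\gamma)<s_0,\tag{Sign}$$
$$\bar\alpha=1\quad\text{or}\quad\tau(\infty)=\overline s.\tag{Top}$$
*Its target function is then continuous.*

Condition (Match) says that the participants who produce scores up to any given target have zero total virtual worth. Condition (Sign) locates the score at which the rule starts. Condition (Top) says that the prize is awarded with certainty at the top, unless the targets exhaust the score range.

**The matching equation.** When $\zeta=0$, (Sign) reduces to $s_0=\hat s$. In terms of the cumulative surplus $\mathcal W(s)=\int_s^{\overline s}w\,dF$, (Match) becomes
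$$\mathcal W\big(\tau(\gamma)\big)=\frac1{H(\gamma)}\int_0^\gamma\mathcal W\big(a(z)\big)\,dH(z).\tag{2}$$
Perez-Richet and Skreta (2026) match each ineligible score with the eligible score that has the same cumulative surplus. With private ability, the target of ability $\gamma$ is instead matched with an average over the entry scores of all lower abilities.

**Example.** Let $F$ be uniform on $[-1,1]$, $w(s)=s$, $g(\gamma)=2(1-\gamma)$ on $(0,1)$, and $\zeta=0$. Then $H(\gamma)=\gamma^2$ on $(0,1)$. Try $\bar\alpha=1$ and $\tau(\gamma)=b\min\{\gamma,1\}^p$ with $b=1-1/p$. For $\gamma\le1$ this gives $a(\gamma)=-\gamma^p/p$, and (2) reduces to $(p-1)^2(p+1)=1$. Hence $p=(1+\sqrt5)/2$, and an optimal mechanism is
$$\alpha(t)=\min\big\{1,(t^+/b)^{\,b}\big\},\qquad b=\frac{3-\sqrt5}{2}.$$
Its loss of surplus relative to the first best is about $1/82$. The best pass-fail test loses $1/72$, and the best falsification-proof rule loses $1/48$.

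**Proof overview of Theorem 2.** We maximize (1) over pairs and derive the three conditions from perturbations. A single-crossing argument shows that the monotonicity constraint on $\tau$ never binds. To compare the solution with an arbitrary mechanism, we partition the type space into curves. The typical curve is L-shaped: it consists of the agents who falsify to a given target and those who produce it honestly. Along each curve, incentive compatibility makes the payoff gain from any other mechanism monotone, while virtual worth changes sign once and sums to zero. The gain in (1) is therefore nonpositive curve by curve.

## 5 A foundation for falsification-proofness

With known ability, Perez-Richet and Skreta (2026, Theorem 3) show that honesty is optimal when falsification costs and the welfare weight are high enough. That conclusion does not extend to the smooth densities of Section 4.

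**Corollary 1 (Smooth heterogeneity).** *In the setting of Theorem 2, no honest mechanism is optimal if $\zeta<-w(\underline s)$.*

Private ability provides a different foundation, which requires no concern for agents' welfare. For the next theorem, $S$ is any compact metric space and $w$ is any bounded measurable function. The cost $c\ge0$ is continuous, vanishes on the diagonal, and satisfies the triangle inequality $c(t|s)\le c(t|s')+c(s'|s)$. Ability is independent of the score and lies in $(0,\bar\gamma]$, with $\bar\gamma<\infty$.

A rule is *falsification-proof* if
$$\alpha(t)-\alpha(s)\le c(t|s)/\bar\gamma\quad\text{for all }s,t.\tag{FPC}$$
Under such a rule we select the honest best response. Let $\alpha^*$ maximize $\int\alpha\,(w+\zeta)\,dF$ subject to (FPC). It exists by the Arzelà–Ascoli theorem.

**Theorem 3 (Honesty has no price under uniform ability).**

*(i) Suppose ability is uniform on $(0,\bar\gamma]$. For every mechanism, some falsification-proof rule gives each natural score the same average winning probability and each type a weakly higher payoff. Hence $\alpha^*$ is optimal among all mechanisms, for every $\zeta\ge0$.*

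*(ii) Among all mechanisms, $\alpha^*$ maximizes the infimum of $\Omega$ over all distributions of ability on $(0,\bar\gamma]$.*

The reason is that, under uniform ability, the average winning probability of a score equals the payoff of its most able agent. The triangle inequality makes that payoff a falsification-proof rule.

The theorem applies to multidimensional scores with any norm as the cost. On an interval, it applies to costs with upward increasing differences and free downward falsification. In that case $\alpha^*$ is given in closed form by Perez-Richet and Skreta (2026, Theorem 2), applied to the worth $w+\zeta$ and the cost $c/\bar\gamma$.

For convex costs, uniform ability leads to a different rule.

**Proposition 2 (Decreasing differences).** *In the model of Section 2, let $\zeta=0$ and let ability be uniform on $(0,\bar\gamma]$. Suppose Assumption 2 holds and $c_t(t|s)$ is nonincreasing in $s$ for $s<t$. Then a rule with a single step, $\alpha(t)=q_1\mathbb 1_{t\ge t_1}$, is optimal among all mechanisms.*

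This covers quadratic costs, for which every falsification-proof rule is constant.

## 6 Related literature

The closest papers are those of Perez-Richet and Skreta. Their 2022 paper shows that, with known ability, the optimal test has eligible agents falsify and may reward ineligible scores to keep them honest. Theorem 1 shows that the latter feature is unnecessary when ability has a declining density. Their 2024 paper formulates general mechanisms, shows that score-based rules suffice when recommendations are deterministic, and solves one-dimensional problems with linear and quadratic costs. Their 2026 paper supplies our model, the weighted objective, and the matching condition that (2) extends.

Frankel and Kartik (2019, 2022) and Ball (2025) study private gaming ability in signaling games and under linear rules, with objectives different from ours. Qian and Yu (2026) study hiring with private quality and manipulation ability. They show that the value of reports vanishes as ability becomes dispersed, and they construct an asymptotically optimal mechanism. Our results are exact, for a fixed distribution.

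Li and Qiu (2023) replace random recommendations by their certainty equivalents when types are one-dimensional. Assumption 2 and the use of Jensen's inequality in Section 3.3 are close to their argument. The new step is to take all certainty equivalents at the single score $\hat s$, which orders payoffs across a two-dimensional type space. Li and Qiu (2026) maximize a weighted objective with linear costs, known ability and several competing agents.

In the strategic classification model of Hardt et al. (2016), Hu, Immorlica and Vaughan (2019) study groups with unequal costs. Braverman and Garg (2020) use an agent's value function as a manipulation-proof rule, as do Perez-Richet and Skreta (2026). The proof of Theorem 3 applies this device to the most able agent.

Finally, we borrow methods from multidimensional screening. Writing the objective as an integral of payoffs against a signed measure follows Rochet and Choné (1998) and Daskalakis, Deckelbaum and Tzamos (2017). Declining densities also make auctions with private budgets tractable (Pai and Vohra, 2014). Certifying optimality along curves of types is in the spirit of Haghpanah and Hartline (2021).

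## Appendix: Proofs

### Proof of Lemma 1

Fix $s$ and omit it from $g$, $G$ and $H$. The function $\gamma\mapsto\gamma u(s,\gamma)$ is a maximum of affine functions and lies between $0$ and $\gamma$. The chosen option has slope $x(s,\gamma)$, which is therefore a subgradient. This gives the first identity.

If $g$ is nonincreasing, let $m$ be the measure on $(0,\infty)$ with $m((\gamma,\infty))=g(\gamma)$. By Fubini's theorem, $\int_{(0,\gamma]}z\,dm(z)=H(\gamma)$ and $\int z\,dm(z)=\int g=1$. So $H$ is a distribution function, and
$$\int x\,dG=\int\!\!\int_0^z x(s,\gamma)\,d\gamma\,dm(z)=\int z\,u(s,z)\,dm(z)=\int u\,dH.\qquad∎$$

### Proof of Proposition 1

The formula for $A$ is Legendre inversion for a continuous, nondecreasing, concave function.

Take two threshold-concave rules with menus $\mathcal M_1,\mathcal M_2$ and payoffs $u_1,u_2$, and let $\lambda\in[0,1]$. Both menus contain the null contract. The menu $\lambda\mathcal M_1+(1-\lambda)\mathcal M_2$ therefore gives the payoff $\lambda u_1+(1-\lambda)u_2$. By (Avg), its surplus is the corresponding average of the two surpluses.

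Apply Theorem 1 to this menu. The resulting rule has weakly higher surplus. Both inequalities in part (i) hold at $\hat s$, so its threshold payoff is exactly $\lambda v_1+(1-\lambda)v_2$. ∎

### Proof of Theorem 2

#### Preliminaries

*Formula (1).* On compact subintervals of $(0,\bar\gamma)$, Lemma 1 and integration by parts give
$$\int xg\,d\gamma=\big[u\,\gamma g\big]+\int u\,e\,g\,d\gamma,\qquad \int e\,g\,d\gamma=\big[G-\gamma g\big].$$
Assumption 3(a) bounds $e$ from below. By the second identity, $\gamma g(\gamma)$ therefore has a limit, possibly infinite, at each end of $(0,\bar\gamma)$. Both limits are zero, because $g$ is integrable and vanishes continuously at $\bar\gamma$ when $\bar\gamma<\infty$. Hence $e$ is $G$-integrable, $dH=e\,dG$, and (1) follows.

*Payoffs under a pair.* For any pair and any $s,t,\gamma$,
$$y(t,0)\le y(t,\gamma)\le y(s,\gamma)+(t-s)^+/\gamma .$$
Both inequalities are equalities at $t=\max\{s,\tau(\gamma)\}$, since $\tau$ is nondecreasing. The rule $\alpha$ therefore gives the payoff $u=y^+$. Note that $y(\cdot,\gamma)$ has slope $1/\gamma$ on $[\underline s,\tau(\gamma)]$. Also, $y(s,\cdot)$ is constant on $[0,\gamma]$ when $s\ge\tau(\gamma)$.

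Now let the pair be admissible. For $\gamma>0$, the function $y(\cdot,\gamma)$ is strictly increasing wherever it is below $\bar\alpha$. So $\{y=0\}$ is a null set, and up to a null set $\{y>0\}=\{s>a(\gamma)\}$. The function $a$ is nonincreasing and at most $s_0$. For $s<s_0$, $y(s,\cdot)$ increases strictly from $-\infty$ to $\bar\alpha$, and we denote its zero by $\gamma_s$. The second part of (Sign) says that $K(s,\gamma_s)\le0$ for all $s\in(\underline s,s_0)$.

*Single crossing.* We use four properties. Statements about $e$ and $\phi$ refer to abilities below $\bar\gamma$.

**(P1)** If $\omega\le w(\overline s)$ and $e(\gamma)\omega+\zeta\le0$, then $e(\gamma')\omega'+\zeta\le0$ for all $\omega'\le\omega$ and $\gamma'\ge\gamma$.

Indeed, Assumption 3(a) forces $e(\gamma)>0$, and hence $\omega\le0$. If $\zeta=0$, then $e>0$ everywhere. If $\zeta>0$, then $e(\gamma')\ge e(\gamma)$. The claim follows in both cases.

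**(P2)** If $K(s,\gamma)\le0$, then $\phi(s',\gamma')\le0$ for all $s'\le s$ and $\gamma'\ge\gamma$. In particular, $K(s,\cdot)$ stays nonpositive beyond $\gamma$.

This follows from (P1), because $\phi(s,z)\le0$ for some $z\le\gamma$.

**(P3)** For $\gamma\in(0,\infty]$, $K(\overline s,\gamma)>0$. If $K(s,\gamma)\ge0$, then $K(s',\gamma)>0$ for all $s'>s$.

The first claim follows from Assumption 3(a). The second holds because $K$ is affine in $w(s)$.

**(P4)** On $[s_0,\overline s]$, the function $B(\gamma,\cdot)$ is first strictly decreasing and then strictly increasing, and the first phase may be empty. It is strictly increasing from any $\sigma$ with $K(\sigma,\gamma)\ge0$.

This follows from (P3) and $B(\gamma,\sigma')-B(\gamma,\sigma)=\int_\sigma^{\sigma'}K(s,\gamma)\,dF(s)$.

#### Sufficiency

Let an admissible pair satisfy the three conditions. Since $B$ and $K$ are continuous, $B(\gamma,\cdot)$ vanishes at both $\tau(\gamma-)$ and $\tau(\gamma)$, and $K(\tau(\gamma-),\gamma)\ge0$. By (P4), $\tau$ is continuous.

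Let $\tilde u$ be the payoff of any mechanism. It takes values in $[0,1]$ and is nondecreasing in $\gamma$. Since a type can choose the contract of any other type,
$$\tilde u(s',\gamma)-\tilde u(s,\gamma)\le(s'-s)/\gamma\quad\text{for }s<s'.$$
Set $\delta=\tilde u-u$. By (1), we must show that $\iint\delta\phi\,dF\,dG\le0$.

Say that $(s,\gamma)$ *precedes* $(s',\gamma')$ if $s\le s'$ and $\gamma\ge\gamma'$. A *chain* is a totally ordered set of types with ability below $\bar\gamma$. By (P1), the types with $\phi\le0$ in a chain precede those with $\phi>0$. Hence, if $\delta$ is nonincreasing along a chain, there is a number $D$ between the infimum and the supremum of $\delta$ on the chain such that
$$\delta\phi\le D\phi\quad\text{on the chain.}\tag{3}$$
One can take for $D$ the supremum of $\delta$ over the types with $\phi>0$, or the infimum of $\delta$ if there are none.

Up to a null set, the type space is the disjoint union of three regions.

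*Excluded types, $s<a(\gamma)$.* For each $s\in(\underline s,s_0)$, consider the chain of types $(s,\gamma)$ with $\gamma<\gamma_s$. On it, $\delta=\tilde u$ is nonnegative and nondecreasing in $\gamma$. So (3) holds with $D\ge0$. The integral of $\delta\phi$ over the chain is at most $DK(s,\gamma_s)$, which is nonpositive by (Sign).

*Top types, $s>\tau(\infty)$.* If this region is nonempty, then $\bar\alpha=1$ by (Top). For each such $s$, $\delta=\tilde u-1$ is nonpositive and nondecreasing in $\gamma$, so (3) holds with $D\le0$. Letting $\gamma\to\infty$ in (Sign) and using (P3) gives $K(s,\infty)>0$. The integral over the chain is at most $DK(s,\infty)\le0$.

*Intermediate types, $a(\gamma)<s<\tau(\infty)$.* On this region, define
$$J(s,\gamma)=\min\{z\ge\gamma:\ \tau(z)\ge s\}.$$
The set $\{J\le z\}$ consists of the types in the region with $\gamma\le z$ and $s\le\tau(z)$. The integral of $\phi$ over it is $B(z,\tau(z))=0$. This holds for every $z$, so $\mathbb E[\phi\,|\,J]=0$ on the region.

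Since $\tau$ is continuous, the level set $\{J=z\}$ lies in
$$\big\{(s,z):a(z)<s\le\tau(z)\big\}\ \cup\ \big\{(\tau(z),\gamma):\gamma\le z\big\}.$$
This set is totally ordered. On its first leg, $u$ increases in $s$ at rate $1/z$, and $\tilde u$ cannot increase faster. On its second leg, $u$ is constant, while $\tilde u$ weakly falls as $\gamma$ falls. So $\delta$ is nonincreasing along the whole set. Integrating (3) against the conditional distribution given $J=z$ yields $\mathbb E[\delta\phi\,|\,J]\le0$.

Adding the three regions proves sufficiency.

#### Existence and necessity

For any pair, let $V(\bar\alpha,\tau)=\iint y^+\phi\,dF\,dG$ be its value. We show that $V$ has an admissible maximizer, and that every admissible maximizer satisfies the three conditions. Together with sufficiency, this completes the proof.

**Step 1: an admissible maximizer exists.** By Helly's selection theorem and dominated convergence, $V$ attains its maximum. For the pair $\bar\alpha=\varepsilon$, $\tau\equiv\hat s$, we have $V/\varepsilon\to\int_{\hat s}^{\overline s}(w+\zeta)\,dF>0$ as $\varepsilon\downarrow0$. So the maximum is positive, and $\bar\alpha>0$ at any maximizer.

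Take a maximizer with $\tau$ right-continuous, and let $s_1=\min\{s\in S:y(s,0)\ge0\}$. Then $s_1\ge\tau(0+)$, because $y(s,0)=-\infty$ for $s<\tau(0+)$. Replace $\tau$ by $\max\{\tau,s_1\}$. This can change $y(s,\gamma)$ only if $s<s_1$ and $\tau(\gamma)<s_1$. For such a type,
$$y(s,\gamma)\le y(\max\{s,\tau(\gamma)\},0)<0,$$
and the replacement lowers $y$. So $u$ is unchanged, and the new pair is admissible. From now on, fix any admissible maximizer.

**Step 2: the second part of (Sign).** Suppose $K(s_1,\gamma_1)>0$, where $s_1\in(\underline s,s_0)$ and $\gamma_1=\gamma_{s_1}$. Replace $\tau$ by $\underline s$ on $(0,\gamma_1)$. The payoff becomes $u(s,\max\{\gamma,\gamma_1\})$. By Fubini's theorem, $V$ changes by
$$\int_{s_1}^{\overline s}\!\int_0^{\gamma_1}K(s,z)\,\partial_z u(s,z)\,dz\,dF(s).$$
Here $K>0$ by (P2) and (P3), and $\partial_zu\ge0$. For $s\in(s_1,s_0)$ we have $u(s,0+)=0<u(s,\gamma_1)$. The change is therefore strictly positive, a contradiction.

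By (P2), it follows that $\phi\le0$ for almost every type with $s<s_0$ and $u>0$. Hence $B(\cdot,s_0)$ is nonpositive and nonincreasing.

**Step 3: if $\tau(\gamma_2)=s_0$, then $K(s_0,\gamma_2)\ge0$.** Otherwise there are $\gamma_1<\gamma_2$ and $\sigma>s_0$ with $K(\sigma,\gamma_1)<0$. Replace $\tau$ by $\max\{\tau,\sigma\}$ on $[\gamma_1,\infty)$. Payoffs weakly fall, and they change only for $s<\sigma$.

For $s<s_0$, the types who lose have $\phi\le0$ by Step 2. For $s\in(s_0,\sigma)$, the types with $\gamma>\gamma_1$ have $\phi\le0$ by (P2). The types with $\gamma\le\gamma_1$ all lose the same strictly positive amount, and their total virtual worth is $K(s,\gamma_1)<0$ by (P3). So $V$ rises strictly, a contradiction.

**Step 4: the first-order condition.** Holding $a$ and $B$ fixed, define
$$\tau^\circ(\gamma)=\max\{\sigma\in[s_0,\overline s]:\ B(\gamma,\sigma)\le0\}.$$
This is well defined by Step 2. We claim that
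$$B(\gamma,\sigma)\le0\ \Longrightarrow\ B(\cdot,\sigma)\text{ is nonincreasing on }[\gamma,\infty).\tag{4}$$
For $\sigma=s_0$ this is Step 2. For $\sigma>s_0$, the inner integral in the definition of $B$ has the sign of
$$e(z)\,\mathbb E\big[w(s)\,\big|\,a(z)<s<\sigma\big]+\zeta .$$
The conditional expectation is nonincreasing in $z$, because $a$ is. If $B(\gamma,\sigma)\le0$, the expression is nonpositive at some $z\le\gamma$, and by (P1) it remains so afterwards. This proves (4), which implies that $\tau^\circ$ is nondecreasing.

Next, $B(z,\tau(z))>0$ whenever $\tau(z)>\tau^\circ(z)$, by the definition of $\tau^\circ$. Also, $B(z,\tau(z))<0$ whenever $\tau(z)<\tau^\circ(z)$. This follows from (P4) and Step 2 if $\tau(z)>s_0$, and from (P4) and Step 3 if $\tau(z)=s_0$.

Fix $\gamma_1>0$. Let $\hat\tau=\tau$ on $(0,\gamma_1)$ and $\hat\tau=\max\{\tau^\circ,\tau(\gamma_1)\}$ on $[\gamma_1,\infty)$. Then $\hat\tau$ is nondecreasing. Wherever $\hat\tau-\tau$ is nonzero, it has the sign of $\tau^\circ-\tau$. The right derivative of $V$ along $\tau+\varepsilon(\hat\tau-\tau)$ at $\varepsilon=0$ is
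$$-\int_{\gamma_1}^\infty B\big(z,\tau(z)\big)\,\frac{\hat\tau(z)-\tau(z)}{z^2}\,dz .$$
Differentiation under the integral is valid for three reasons. The difference quotients of $y$ are bounded by $(\overline s-\underline s)/\gamma_1$. The set $\{y=0\}$ is null. The set $\{z:\tau(z)=s\}$ has positive length for only countably many $s$.

This derivative is strictly positive unless $\hat\tau=\tau$ almost everywhere. Letting $\gamma_1\downarrow0$, we conclude that $\tau=\tau^\circ$ almost everywhere.

**Step 5: the remaining conditions.** The derivative of $V$ with respect to $\bar\alpha$ is $\nu=B(\infty,\overline s)$. Since $\bar\alpha>0$, we have $\nu\ge0$, with equality if $\bar\alpha<1$. By (4), $B(\gamma,\overline s)\ge0$ for every $\gamma$. Hence $B(\gamma,\tau^\circ(\gamma))=0$.

Moreover, $K(\tau^\circ(\gamma),\gamma)\ge0$. This follows from (P3) if $\tau^\circ(\gamma)=\overline s$. Otherwise it holds because $B(\gamma,\cdot)$ is positive to the right of $\tau^\circ(\gamma)$. So (Match) and the first part of (Sign) hold almost everywhere, and then everywhere by right-continuity of $\tau$.

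Finally, suppose $\tau(\infty)<\overline s$. Taking limits gives $B(\infty,\tau(\infty))=0$ and $K(\tau(\infty),\infty)\ge0$. By (P4), $\nu>0$, so $\bar\alpha=1$. This is (Top). ∎

### Proof of Corollary 1

Suppose an honest mechanism is optimal. Then $x=u$ almost everywhere. By Lemma 1 and the continuity of $u$, we have $u(s,\gamma)=\alpha(s)$ on $S\times(0,\bar\gamma)$ for some function $\alpha$. This function is nondecreasing with slope at most $1/\bar\gamma$, and $\Omega=\int\alpha\,(w+\zeta)\,dF$.

Let $\sigma$ solve $w(\sigma)=-\zeta$. The rule obtained by truncating $\alpha(\sigma)+(s-\sigma)/\bar\gamma$ to $[0,1]$ is weakly higher than $\alpha$ above $\sigma$ and weakly lower below it. It is therefore also optimal, and it is nonzero by Step 1 above.

This rule comes from an admissible pair. Its target function equals the start of the rule's increasing part on $(0,\bar\gamma)$, and the end of that part on $[\bar\gamma,\infty)$. If the rule is constant, $\tau\equiv\underline s$. By Theorem 2, $\tau$ is continuous, so the rule must be constant. Then (Sign) gives $K(\underline s,\infty)=w(\underline s)+\zeta\ge0$, a contradiction. ∎

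### Proof of Theorem 3

(i) Given a mechanism, let $\alpha(s)=u(s,\bar\gamma)$. The first identity of Lemma 1 uses no structure on $S$. It gives
$$\alpha(s)=\frac1{\bar\gamma}\int_0^{\bar\gamma}x(s,\gamma)\,d\gamma,$$
which is the average winning probability of $s$. By the triangle inequality, any option is worth at most $c(s'|s)/\bar\gamma$ less to $(s,\bar\gamma)$ than to $(s',\bar\gamma)$. So $\alpha$ satisfies (FPC). Under $\alpha$, each type is honest and obtains $\alpha(s)=u(s,\bar\gamma)\ge u(s,\gamma)$.

(ii) The value of $\alpha^*$ does not depend on the distribution of ability. By (i), no mechanism does better under the uniform distribution. ∎

### Proof of Proposition 2

Here $H$ is a point mass at $\bar\gamma$, so only payoffs at ability $\bar\gamma$ matter. The assumption on $c_t$ makes $k-h_s(k)$ nondecreasing in $k$ for $s\ge\hat s$, and nonincreasing for $s\le\hat s$.

Take an optimal threshold-concave rule $A$, and set
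$$v_0=u^A(\hat s,\bar\gamma),\qquad k_1=\min\{\bar k,\ \bar\gamma(1-v_0)\},\qquad q_1=v_0+k_1/\bar\gamma,\qquad t_1=T(k_1).$$
The step rule gives type $(s,\bar\gamma)$ the positive part of $v_0+(k_1-h_s(k_1))/\bar\gamma$.

For $s\ge\hat s$, this is at least $u^A(s,\bar\gamma)$, because $A(k)\le\min\{q_1,\ v_0+k/\bar\gamma\}$ for all $k$.

For $s\le\hat s$, let $k_0$ be an optimal choice of type $(\hat s,\bar\gamma)$ under $A$. Then $A(k_0)=v_0+k_0/\bar\gamma\le1$, so $k_0\le k_1$. Hence
$$u^A(s,\bar\gamma)\ \ge\ v_0+\frac{k_0-h_s(k_0)}{\bar\gamma}\ \ge\ v_0+\frac{k_1-h_s(k_1)}{\bar\gamma}.$$
By (Avg), the step rule does at least as well as $A$. ∎
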